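\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cH}{\mathcal H}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Absolutely continuous spectrum for typical coupling]
{A short proof of Safronov's theorem on the absolutely continuous
spectrum of a typical Schr\"odinger operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{Mathematics Subject Classification: 35J10, 47A10, 81Q10}

\maketitle

\section{Main results}

Let $V$ be a bounded real function on $\R^d$, $d\geq1$. Consider the
self-adjoint operators
\[
H_\alpha=-\Delta+\alpha V,\qquad \alpha\in\R,
\]
in $L^2(\R^d)$, and let $E_\alpha(\cdot)$ be their spectral projections.
We use the coordinates $r=|x|$ and $\theta=x/|x|$. The purpose of this note
is to give a short proof of the following theorem of Safronov \cite{S}.

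\begin{theorem}\label{main}
Suppose that the function
\begin{equation}\label{W}
W(r,\theta)=\int_0^rV(\rho,\theta)\,d\rho
\end{equation}
lies in the Sobolev space $\cH^1_{\rm loc}(\R^d)$ and that
\begin{equation}\label{cond}
\int_{\R^d}\frac{|\nabla W|^2}{|x|^{d-1}}\,dx<\infty.
\end{equation}
Then, for almost every $\alpha\in\R$, the absolutely continuous spectrum of
$H_\alpha$ is essentially supported by $[0,\infty)$, in the sense that
$E_\alpha(\Omega)\neq0$ for every Borel set $\Omega\subset[0,\infty)$ of
positive Lebesgue measure.
\end{theorem}

The singular part of $E_\alpha$ is carried by a null set, which can be
removed from $\Omega$. So the conclusion also holds for the absolutely
continuous part of $E_\alpha$.

For $d=1$, condition \eqref{cond} means that $V\in L^2(\R)$, and Deift and
Killip \cite{DK} proved the conclusion for every $\alpha$. Simon
\cite{Simon} conjectured that $\int V^2|x|^{1-d}dx<\infty$ is sufficient in
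all dimensions. Becker and Yang \cite{BY} have recently disproved this for
$d\geq2$. Positive results require more of $V$: for example, Perelman
\cite{P} assumes decay of its angular derivatives. The study of almost every
coupling constant was begun by Denisov \cite{D} and continued in
\cite{S0,S,LS}.

The proof in \cite{S} first estimates the scattering amplitude of compactly
supported approximations of $V$. It returns to $V$ by means of the
semi-continuity of the entropy \cite{KS}. It also uses the stability of the
absolutely continuous spectrum under local perturbations, and it modifies the
free operator when $d\neq3$. Truncation and entropy underlie the related
results of \cite{D,S0} as well. None of these steps is needed below. We work
with $V$ itself, in all dimensions at once, and apply one integral inequality
to one explicit function.

Several ingredients are borrowed. The substitution $\alpha=kt$ is due to
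Denisov \cite{D}, where relatives of the identity \eqref{energy} also appear.
From \cite{S0,S} we take the operator $T$ obtained by conjugation with
$e^{ikr}$, the integrating factor $e^{-itW/2}$, and the idea of bounding the
integral in $k$ of a Herglotz function by the tail of \eqref{cond}.
Lemma~\ref{local} is a standard kind of consequence of Fatou's theorem.
Lemma~\ref{average} is a form of spectral averaging (cf.\ \cite{SW,CH}), with
$1/k$ as the coupling constant and $-\Delta$ as the perturbation. The new
point is to keep an absorption parameter $\varepsilon>0$ both in the equation
and in the trial function. All functions then lie in $L^2$, and the triangle
inequality takes the place of the scattering amplitude and the entropy.

\section{Auxiliary material}

{\it Notations.} The inner product $(\cdot,\cdot)$ of $L^2$ is linear in the
first argument. The same symbol denotes the pairing of $\cH^{-1}$ with
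$\cH^1=\cH^1(\R^d)$. We write $\|\cdot\|$ for the $L^2$ norm and the operator
norm, and $\|\cdot\|_{\rm HS}$ for the Hilbert--Schmidt norm. The area of the
unit sphere is $|\Sph|$ (so $|\Sph|=2$ if $d=1$), $\chi_R$ is the indicator of
the ball $\{|x|\leq R\}$, and $\partial_r=\theta\cdot\nabla$.

\bigskip

We use two classical facts \cite[Chapter I]{G}. By Fatou's theorem, the
Poisson integral of a positive measure $\nu$ on $\R$ converges vertically,
almost everywhere, to the density $\nu'$ of the absolutely continuous part of
$\nu$. By Herglotz's theorem, a harmonic function $h\geq0$ in the upper
half-plane is such a Poisson integral plus a non-negative multiple of $\im k$.
Together they give
\begin{equation}\label{poisson}
\frac1\pi\int_\R\frac{y\,h(k+i0)}{k^2+y^2}\,dk\leq h(iy),\qquad y>0.
\end{equation}

The two lemmas of this section require only that $V$ be real and bounded.

\begin{lemma}\label{local}
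Let $\Omega$ be a Borel set with $E_\alpha(\Omega)=0$. Then, for almost every
$\lambda\in\Omega$,
\begin{equation}\label{small}
\lim_{\varepsilon\downarrow0}\sqrt\varepsilon\,
\bigl\|(H_\alpha-\lambda-i\varepsilon)^{-1}\chi_R\bigr\|=0
\qquad\text{for all }R\in\mathbb N.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat one $R$. By the Feynman--Kac formula (see \cite{Semi}),
the kernel of $e^{-H_\alpha}$ lies between $0$ and $Ce^{-|x-y|^2/4}$. Hence
$K=e^{-H_\alpha}\chi_R$ is a Hilbert--Schmidt operator, and
$\nu(\cdot)=\|E_\alpha(\cdot)K\|_{\rm HS}^2$ is a finite measure with
$\nu(\Omega)=0$. Put $z=\lambda+i\varepsilon$. For almost every
$\lambda\in\Omega$, Fatou's theorem gives
\[
\varepsilon\|(H_\alpha-z)^{-1}K\|_{\rm HS}^2
=\int_\R\frac{\varepsilon\,d\nu(s)}{(s-\lambda)^2+\varepsilon^2}
\longrightarrow\pi\nu'(\lambda)=0.
\]
It remains to write
\[
(H_\alpha-z)^{-1}\chi_R=e^\lambda(H_\alpha-z)^{-1}K
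+(H_\alpha-z)^{-1}(I-e^{\lambda-H_\alpha})\chi_R.
\]
The last term is bounded uniformly in $\varepsilon$, because
$(1-e^{\lambda-s})/(s-\lambda)$ is bounded for $s\geq\inf\sigma(H_\alpha)$.
\end{proof}

Now fix $t\in\R$ and $\varepsilon>0$. Define a bounded operator
$T:\cH^1\to\cH^{-1}$ by
\[
(Tu,w)=i\int_{\R^d}\bigl(u\,\partial_r\overline w-\overline w\,\partial_ru\bigr)dx
+t(Vu,w).
\]
Note that $(Tu,u)$ is real. If $u$ vanishes near the origin, integration by
parts gives
\begin{equation}\label{T}
Tu=-2i\,r^{(1-d)/2}\,\partial_r\bigl(r^{(d-1)/2}u\bigr)+tVu.
\end{equation}
For $k\in\mathbb C$, put
\[
P(k)=-\Delta+k(T-i\varepsilon):\ \cH^1\to\cH^{-1}.
\]
If $k$ is real, multiplication by $e^{ikr}$ is an isomorphism of $\cH^1$, and
$\nabla(e^{ikr}u)=e^{ikr}(\nabla u+ik\theta u)$. Substituting this into the
sesquilinear form of $H_{kt}$, we find that
\begin{equation}\label{conj}
P(k)=e^{-ikr}\bigl(H_{kt}-k^2-i\varepsilon k\bigr)e^{ikr},\qquad k\in\R.
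\end{equation}
Since $H_{kt}$ is self-adjoint with form domain $\cH^1$, the operator $P(k)$
is invertible for real $k\neq0$.

\begin{lemma}\label{average}
Let $\varphi\in\cH^1$ and $v_k=P(k)^{-1}(-\Delta\varphi)$. Then
\[
\varepsilon\int_\R\|v_k\|^2\,dk\leq\pi\|\nabla\varphi\|^2.
\]
\end{lemma}

\begin{proof}
For all $u\in\cH^1$ and $k\in\mathbb C$,
\begin{equation}\label{energy}
-\im\bigl[\,\overline k\,(P(k)u,u)\bigr]
=(\im k)\|\nabla u\|^2+\varepsilon|k|^2\|u\|^2.
\end{equation}
By the Lax--Milgram lemma, $P(k)$ is therefore invertible for $\im k>0$ too.
So $v_k$ is an analytic $\cH^1$-valued function in a neighborhood of
$\{k\neq0:\im k\geq0\}$, and
\[
h(k)=\im\bigl[k\,(\nabla v_k,\nabla\varphi)\bigr]
\]
is harmonic there. Since $(P(k)v_k,v_k)=(\nabla\varphi,\nabla v_k)$, identity
\eqref{energy} says that
\[
h(k)=(\im k)\|\nabla v_k\|^2+\varepsilon|k|^2\|v_k\|^2.
\]
Thus $h\geq0$ in the upper half-plane. At $k=iy$, $y>0$, the two formulas for
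$h$ give
\[
y\|\nabla v_{iy}\|^2\leq h(iy)\leq y\|\nabla v_{iy}\|\,\|\nabla\varphi\|,
\]
whence $h(iy)\leq y\|\nabla\varphi\|^2$. Now \eqref{poisson} yields
\[
\varepsilon\int_\R\frac{k^2}{k^2+y^2}\,\|v_k\|^2\,dk\leq\pi\|\nabla\varphi\|^2.
\]
Let $y\downarrow0$ and use monotone convergence.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Let $Z$ be the set of pairs $(k,\alpha)\in(0,\infty)\times\R$ for which
\eqref{small} holds with $\lambda=k^2$. The norm in \eqref{small} is continuous
in $(\lambda,\alpha,\varepsilon)$, so $Z$ is a Borel set. We will show that,
for every $t\in\R$, the set
\[
Z_t=\{k>0:\ (k,kt)\in Z\}
\]
has measure zero. For this we apply Lemma~\ref{average} to a damped outgoing
wave, which has a large norm and a small gradient.

Fix $t\in\R$ and $n\in\mathbb N$. Let $\zeta(r)$ be equal to $0$ for $r\leq n$,
to $r/n-1$ for $n\leq r\leq2n$, and to $1$ for $r\geq2n$. For $\varepsilon>0$,
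set
\[
\varphi=\zeta(r)\,r^{(1-d)/2}\,e^{-itW/2-\varepsilon r/2}.
\]
Integration in spherical coordinates gives
\begin{equation}\label{mass}
\varepsilon\|\varphi\|^2
=|\Sph|\,\varepsilon\int_0^\infty\zeta^2e^{-\varepsilon r}dr
\longrightarrow|\Sph|\qquad\text{as }\varepsilon\downarrow0.
\end{equation}
Since $W$ is real and belongs to $\cH^1_{\rm loc}$, the chain rule applies, and
\[
|\nabla\varphi|\leq r^{(1-d)/2}e^{-\varepsilon r/2}
\Bigl(\zeta'+\frac{(d-1)\zeta}{2r}+\frac{|t|\zeta}{2}|\nabla W|
+\frac\varepsilon2\Bigr).
\]
Hence $\varphi\in\cH^1$ and
\begin{equation}\label{grad}
\|\nabla\varphi\|\leq\delta_n+\frac{\sqrt{\varepsilon|\Sph|}}2,\qquad
\delta_n=\frac{d+1}2\sqrt{\frac{|\Sph|}n}
+\frac{|t|}2\Bigl(\int_{|x|>n}\frac{|\nabla W|^2}{|x|^{d-1}}\,dx\Bigr)^{1/2}.
\end{equation}
By \eqref{cond}, $\delta_n\to0$ as $n\to\infty$.

According to \eqref{W}, $\partial_rW=V$. So the terms containing $V$ cancel in
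\eqref{T}, and
\[
(T-i\varepsilon)\varphi=g,\qquad\text{where}\quad
g=-2i\,\zeta'(r)\,r^{(1-d)/2}e^{-itW/2-\varepsilon r/2}.
\]
Here $g=\chi_{2n}g$ and $\|g\|^2\leq4|\Sph|/n$ for every $\varepsilon$. Let
$v_k$ be as in Lemma~\ref{average}. Then $P(k)(\varphi-v_k)=kg$, and
\eqref{conj} shows that, for $k>0$,
\[
\sqrt\varepsilon\,\|\varphi-v_k\|\leq
k\sqrt\varepsilon\,\bigl\|(H_{kt}-k^2-i\varepsilon k)^{-1}\chi_{2n}\bigr\|\,\|g\|.
\]
If $k\in Z_t$, the right side tends to zero as $\varepsilon\downarrow0$. In view
of \eqref{mass},
\[
\lim_{\varepsilon\downarrow0}\varepsilon\|v_k\|^2=|\Sph|
\qquad\text{for every }k\in Z_t.
\]
Fatou's lemma, Lemma~\ref{average} and \eqref{grad} now give
\[
|\Sph|\operatorname{meas}Z_t\leq
\liminf_{\varepsilon\downarrow0}\,\varepsilon\int_\R\|v_k\|^2\,dk\leq\pi\delta_n^2.
\]
The set $Z_t$ does not depend on $n$, so $\operatorname{meas}Z_t=0$.

The change of variables $\alpha=kt$ shows that the area of $Z$ is
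$\int_\R\int_{Z_t}k\,dk\,dt=0$. By Fubini's theorem, for almost every $\alpha$
the set of $\lambda>0$ satisfying \eqref{small} has measure zero. For such
$\alpha$, Lemma~\ref{local} implies that every Borel set
$\Omega\subset[0,\infty)$ with $E_\alpha(\Omega)=0$ has measure zero. The
theorem is proved. \qed

\bigskip

We close by noting that the integral in \eqref{cond} only has to be finite over
a cone $\{x:\theta\in\Gamma\}$, where $\Gamma$ is a non-empty open subset of the
sphere. To see this, multiply $\varphi$ by a smooth function
$b(\theta)\not\equiv0$ supported in $\Gamma$, with $|b|\leq1$. By \eqref{T}, $g$
is multiplied by the same function. The limit in \eqref{mass} becomes
$\int|b|^2d\theta>0$. In \eqref{grad}, the integral is taken over the cone and
$\delta_n$ acquires a term $O(n^{-1/2})$. The rest of the proof is unchanged.

\end{document}
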